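\documentclass[twocolumn,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A companion lowers the central density of a static or corotating\\
neutron star in exact General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Wilson, Mathews, and Marronetti suggested that a neutron
star can be crushed by a binary companion of mass $\mu$ at distance $R$.
Brady and Hughes [Phys.\ Rev.\ Lett.\ {\bf 79}, 1186 (1997)] ruled this
out at linear order in $\mu/R$, and later work found a decrease of the
central density at order $\mu^2/R^6$. We prove a bound that involves no
expansion. Let a stable barotropic star be carried, at fixed baryon mass,
through a continuous sequence of exact equilibria in which it is static or
corotating. Suppose that its isobaric surfaces have nonnegative Gauss
curvature and that its vorticity, if any, obeys two explicit inequalities.
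Then the central density is {\it strictly lower} than in isolation, unless
the star is undisturbed. The hypotheses hold automatically for small
distortions, but smallness is not required. The mass ratio is arbitrary,
the star may be arbitrarily close to the maximum mass, and no spatial
symmetry or exterior boundary condition is assumed.
\end{abstract}
\maketitle

Wilson, Mathews, and Marronetti (WMM)~\cite{WMM} reported that the stars
in their relativistic binary simulations grew denser as the orbit shrank,
and that massive stars collapsed before merging. The claimed fractional
increase was of order $\mu/R$, where $\mu$ is the companion's mass and $R$
is the separation. Wiseman~\cite{Wiseman} found no such term at first
post-Newtonian order. Brady and Hughes~\cite{BH} showed that there is none
for a fully relativistic star perturbed by an orbiting point mass.
Flanagan~\cite{Flanagan99} later identified an error in one of the WMM
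equations, and correcting it removed most of the compression~\cite{MW}.

The response of a nonspinning star begins at order $\mu^2/R^6$.
Lai~\cite{Lai} found that a Newtonian tide lowers the central density at
this order, and Flanagan~\cite{Flanagan98} established the same scaling in
General Relativity (GR). Thorne~\cite{Thorne} obtained the sign in GR for
static and rigidly rotating stars near the maximum mass, assuming that the
energy needed to raise a given quadrupole moment decreases with the star's
radius. Favata~\cite{Favata} showed that a gravitomagnetic tide can
compress a star that has internal currents. For corotating binaries, WMM
themselves argued that their compressive terms vanish~\cite{MMW}, and
numerical sequences in the conformally flat approximation show a decrease
in density~\cite{Baumgarte}. Recent work on nonlinear relativistic tides
proceeds order by order in the tidal field~\cite{nonlinear}.

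None of these calculations controls the sum of the higher-order terms in
GR. That matters most near the maximum mass, where the radial restoring
force vanishes and a small term can have a large effect. Here we bound the
central density directly from the nonlinear field equations, by comparing
the distorted star with spherical stars one isobaric surface at a time.
In Newtonian theory such a comparison can be based on the Euclidean
isoperimetric inequality, following Talenti~\cite{Talenti}. That
inequality is not available inside a relativistic star. We use instead a
lower bound on the mean curvature of the isobaric surfaces, together with
a radius defined by a logarithmic average of the gravity. Integration over
equipotentials is familiar from the uniqueness theorems for static black
holes and stars~\cite{levelsets}, but those theorems concern
asymptotically flat spacetimes. Our argument never leaves the star.

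The matter is a perfect fluid with pressure $P$, energy density $\rho$,
baryon density $n$, and logarithmic enthalpy $h=\int_0^P dP/(\rho+P)$. We
set $G=c=1$ and choose the unit of $n$ so that $\rho+P=ne^h$. We assume
that $\rho(h)$ is smooth, positive and strictly increasing for $h>0$, that
$P/\rho$ is nondecreasing, and that
$\Gamma=d\ln P/d\ln n\ge\Gamma_0>4/3$ at low density. Every polytrope
$P\propto n^\Gamma$ with $\Gamma>4/3$ qualifies. Since $n$, $\rho$ and $P$
increase with $h$, it is enough to bound the central enthalpy $h_c$.

By an equilibrium we mean a solution in which the fluid moves along a
Killing vector $\partial_t$ that is timelike in the star. Examples are a
star in a static tidal field, a uniformly rotating star, and either member
of a corotating binary, for which $\partial_t$ is the helical Killing
vector~\cite{FUS}. The line element in the star is
\begin{equation}
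ds^2=-e^{2\Phi}(dt+\alpha_i\,dx^i)^2+e^{-2\Phi}\gamma_{ij}\,dx^idx^j .
\end{equation}
The Euler equation makes $\Phi+h$ constant, and we scale $t$ so that
$\Phi=-h$. All spatial lengths, curvatures and derivatives below refer to
$\gamma_{ij}$. The Einstein equations give~\cite{Geroch}
\begin{align}
\nabla^2\Phi&=f-2|\omega|^2, \label{poisson}\\
{\cal R}_{ij}&=2\Phi_{,i}\Phi_{,j}+2\omega_i\omega_j-2\Pi\gamma_{ij},
\label{ricci}
\end{align}
where ${\cal R}_{ij}$ is the Ricci tensor of $\gamma_{ij}$, $\omega_i$ is
the vorticity (the local angular velocity of the fluid), and
\begin{equation}
f=4\pi(\rho+3P)e^{-2\Phi},\qquad \Pi=8\pi Pe^{-2\Phi}.
\end{equation}
Both $f$ and $\Pi$ are functions of $\Phi$ fixed by the equation of state.
With a prime denoting $d/d\Phi$, they obey $\Pi'=-2f$.

Let $\Sigma$ be an isobaric surface, $\Phi={\rm const}$. Write $A$ for its
area, $K$ for its Gauss curvature, and $\langle\cdot\rangle$ for the area
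average over it. Let $w=|\nabla\Phi|$ be the gravity, and split the
vorticity into a normal part $\omega_\perp$ and a tangential part
$\omega_\parallel$. The Tolman mass and the baryon mass inside $\Sigma$
are
\begin{equation}
M(\Phi)=\frac1{4\pi}\int f\,dV,\quad
N(\Phi)=\frac1{4\pi}\int(f-\Pi)\,dV .
\end{equation}
The star's baryon mass is $M_b=N(0)$. Note that
\begin{equation}
N'=\theta M',\qquad \theta=\frac{\rho+P}{\rho+3P}, \label{theta}
\end{equation}
and that $\theta$ is a nondecreasing function of $\Phi$. We also define
\begin{gather}
q=\frac1{4\pi}\oint w\,dA,\qquad
\ln\hat w=\frac1{4\pi q}\oint w\ln w\,dA,\\
\chi=\langle K+w^2+\Pi-|\omega_\parallel|^2\rangle^{1/2}.
\end{gather}
By Eq.~(\ref{poisson}), $0<q\le M$, with $q=M$ only if there is no
vorticity inside $\Sigma$.

We call an equilibrium {\it admissible} if it meets three conditions.

(i) The fields are smooth in the star $\Phi<0$, the regions
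$\Phi\le{\rm const}<0$ are compact, and the only critical point of $\Phi$
is a nondegenerate minimum $\Phi_c=-h_c$. Each $\Sigma$ is then a
topological sphere.

(ii) On each $\Sigma$, $K\ge2|\omega_\parallel|^2$.

(iii) On each $\Sigma$,
\begin{equation}
\left\langle\frac{|\omega|^2}{w}
\left[\frac{2q}{M+3q}+\ln\frac w{\hat w}\right]\right\rangle
\ge\frac{\langle|\omega_\parallel|^2\rangle}{2\chi}. \label{rot}
\end{equation}

For a static star, (iii) is empty and (ii) is the convexity condition
$K\ge0$. For a rotating star, (iii) says that centrifugal support
outweighs a relativistic term of opposite sign. It permits substantial
distortion and rotation. For example, it holds whenever $q\ge3M/4$,
$w_{\min}\ge4w_{\max}/5$ and $w_{\max}\le\chi/2$ on each $\Sigma$, because
$6/13+\ln\xi\ge\xi/4$ for $4/5\le\xi\le1$. Moreover, any spherical star
has $K>0$ and $\sup(w/\chi)<1$, and the square bracket in
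Eq.~(\ref{rot}) equals $1/2$ for it. Every equilibrium whose metric is
sufficiently close to that of a spherical star, in the $C^2$ sense, is
therefore admissible.

The first step is to bound the mean curvature $H$ of $\Sigma$. Here $H$ is
the trace of the extrinsic curvature, and $\sigma_{ab}$ will denote the
trace-free part. With Eq.~(\ref{ricci}), the Gauss and Codazzi equations
become
\begin{align}
\tfrac14H^2-\tfrac12|\sigma|^2&=K+w^2+\Pi+\omega_\perp^2
-|\omega_\parallel|^2, \label{gauss}\\
D^b\sigma_{ab}&=\tfrac12D_aH+2\omega_\perp\omega_a, \label{codazzi}
\end{align}
where $D_a$ is the derivative on $\Sigma$. By (ii) and
Eq.~(\ref{gauss}), $H$ never vanishes. It is positive near the center,
and hence everywhere.

We now adapt the proof of the almost-Schur lemma of De~Lellis and
Topping~\cite{DT}, which has also been applied to hypersurfaces of
Einstein manifolds~\cite{CZ}. Solve $D^2\psi=H-\langle H\rangle$ on
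$\Sigma$, and let $S_{ab}$ be the trace-free part of $D_aD_b\psi$.
Bochner's identity reads
\begin{equation}
\langle|S|^2\rangle=\tfrac12\langle(D^2\psi)^2\rangle
-\langle K|D\psi|^2\rangle .
\end{equation}
Contract Eq.~(\ref{codazzi}) with $D^a\psi$ and integrate by parts. This
gives
\begin{equation}
\langle(D^2\psi)^2\rangle=\langle2\sigma\cdot S
+4\omega_\perp\,\omega_\parallel\cdot D\psi\rangle .
\end{equation}
We have $2\sigma\cdot S\le|\sigma|^2+|S|^2$, and (ii) implies
$4\omega_\perp\omega_\parallel\cdot D\psi-K|D\psi|^2\le2\omega_\perp^2$.
Therefore
\begin{equation}
\langle H^2\rangle-\langle H\rangle^2
\le\langle2|\sigma|^2+4\omega_\perp^2\rangle .
\end{equation}
Combining this with the average of Eq.~(\ref{gauss}), we find
\begin{equation}
\langle H\rangle\ge2\chi . \label{minkowski}
\end{equation}
This is a relativistic form of Minkowski's inequality for convex surfaces.
It is an equality in every spherical star.

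Next consider the spherical stars that will serve for comparison. We label
them by their central enthalpy $\lambda$ and use $\Phi$ as the radial
variable, as in Ref.~\cite{Lindblom}. With $A=4\pi r^2$ we have $w=M/r^2$
and $(\ln r)'=H/2w$. By Eq.~(\ref{gauss}), the Oppenheimer-Volkoff (OV)
equations take the form
\begin{equation}
(\ln r)'=\frac BM,\qquad M'=\frac{fr^4}M, \label{OV}
\end{equation}
where
\begin{equation}
B(r,M)=(r^2+M^2+\Pi r^4)^{1/2}.
\end{equation}
Denote the solutions by $r_0(\Phi,\lambda)$, $M_0(\Phi,\lambda)$ and
$N_0(\Phi,\lambda)$. The {\it stable branch} is the interval
$0<\lambda<\lambda_*$ on which the stars have finite radius and
$\partial_\lambda N_0(0,\lambda)>0$. It normally ends at the first maximum
of the mass~\cite{HTWW}.

Every spherical star obeys
\begin{equation}
\frac{fr^4B}{3M}\le r^2+\tfrac12\Pi r^4 . \label{mean}
\end{equation}
To see this, let $\bar r=e^{-\Phi}r$ and $m$ be the Schwarzschild radial
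coordinate and mass function. The usual form of the OV equations gives
$M=r(m+4\pi\bar r^3P)/[\bar r(\bar r-2m)]^{1/2}$, and so
\begin{equation}
\frac BM=\frac{\bar r-m+4\pi\bar r^3P}{m+4\pi\bar r^3P}.
\end{equation}
The density decreases outward, so $4\pi\bar r^3\rho\le3m$ and
$fr^2\le3(m+4\pi\bar r^3P)/\bar r$. Since $\Pi r^2=8\pi\bar r^2P$,
Eq.~(\ref{mean}) follows. Both $B$ and $r^2/(1+\Pi r^2/2)$ increase with
$r$, so Eq.~(\ref{mean}) remains true if $r$ is decreased at fixed $\Phi$
and $M$.

We also need to know how these stars vary with $\lambda$. Put
$a=\partial_\lambda\ln r_0$ and $b=\partial_\lambda\ln M_0$ at fixed
$\Phi$. We claim that on the stable branch
\begin{equation}
b>0\quad{\rm and}\quad b\ge3a\qquad(-\lambda<\Phi\le0). \label{ab}
\end{equation}
Differentiating Eqs.~(\ref{OV}) gives
\begin{align}
a'&=\frac{(r^2+2\Pi r^4)a-(r^2+\Pi r^4)b}{MB}, \label{aeq}\\
b'&=\frac{fr^4}{M^2}(4a-2b). \label{beq}
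\end{align}
The solutions are smooth at the center and depend smoothly on $\lambda$.
In terms of $\tau=\Phi+\lambda$, as $\tau\to0$ they satisfy
\begin{equation}
\begin{aligned}
fr^2&=6\tau\,[1+O(\tau)],& 3M&=fr^3[1+O(\tau)],\\
a&=1/(2\tau)+O(1),& b&=3/(2\tau)+O(1),
\end{aligned}\label{center}
\end{equation}
locally uniformly in $\lambda$. The combination $y=b-3a$ obeys
\begin{multline}
y'=\left[\frac{3(r^2+\Pi r^4)}{MB}-\frac{2fr^4}{M^2}\right]y\\
+\frac6{MB}\left[r^2+\tfrac12\Pi r^4-\frac{fr^4B}{3M}\right]a .
\end{multline}
The second bracket is nonnegative by Eq.~(\ref{mean}). The integrating
factor behaves as $\tau^{3/2}$ at the center, where $y=O(1)$. Hence
$y\ge0$ as long as $a\ge0$. While $b>0$, Eq.~(\ref{aeq}) shows that $a$
can cross zero only downward. Thus $b\ge3a$ up to the first zero of $b$,
if there is one. At such a zero $a<0$, because $a$ and $b$ cannot vanish
together.

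No such zero exists when $\lambda$ is small. This follows from a
relativistic version of the usual homology argument. Let
$\zeta=2\Pi/f=4P/(\rho+3P)$ and
\begin{equation}
W=\left(\frac{\zeta B}M-1\right)b-\frac{2\Pi r^4}{M^2}\,a .
\end{equation}
Equations (\ref{OV}), (\ref{aeq}) and (\ref{beq}) give
\begin{equation}
W'=\left[\frac{r^2+2\Pi r^4}{MB}-\frac{2fr^4}{M^2}\right]W
+\frac{\zeta'B^2+r^2}{MB}\,b .
\end{equation}
At low density $P/\rho\to0$, so
\begin{equation}
-\zeta'=\frac{4(\rho+P)[\rho-(\rho+P)/\Gamma]}{(\rho+3P)^2}>1 .
\end{equation}
For small $\lambda$ the coefficient of $b$ is therefore negative
throughout the star. The integrating factor behaves as $\tau^{5/2}$, while
$W=O(\tau^{-2})$. It follows that $W<0$ up to and including the first zero
of $b$. But $a<0$ at that zero would make $W\ge0$.

Now increase $\lambda$ along the stable branch, and suppose that $b$
acquires a zero for the first time. The zero cannot be in the interior:
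Eq.~(\ref{beq}) would give $b'<0$ there, so the zero would persist at
slightly smaller $\lambda$. To exclude the surface, integrate
Eq.~(\ref{theta}) by parts and differentiate with respect to $\lambda$.
The result is
\begin{equation}
\theta\,\partial_\lambda M_0-\partial_\lambda N_0
=\int_{-\lambda}^{\Phi}M_0\,b\,\theta'\,d\Phi\ge0 . \label{kernel}
\end{equation}
If $b$ vanished at $\Phi=0$, this would give
$\partial_\lambda N_0(0,\lambda)\le0$, contrary to the definition of the
stable branch. This proves Eq.~(\ref{ab}).

Return now to an admissible equilibrium. We shall assign to each $\Sigma$
a radius for which the OV equations hold as inequalities. Define the
flux-weighted average $\E[\,\cdot\,]=\oint(\,\cdot\,)\,w\,dA/4\pi q$, and
set
\begin{equation}
x=\hat w/w,\qquad \hat r=(q/\hat w)^{1/2}.
\end{equation}
Then $\E[\ln x]=0$, so $\E[x^p]\ge1$ for every real $p$ by Jensen's
inequality. In this notation,
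\begin{equation}
\begin{gathered}
\frac A{4\pi}=\hat r^2\,\E[x],\qquad
\oint\frac{dA}{4\pi w}=\frac{\hat r^4}q\,\E[x^2],\\
\oint\frac{w^2dA}{4\pi}=\frac{q^2}{\hat r^2}\,\E[x^{-1}].
\end{gathered}\label{moments}
\end{equation}
Along the normals to $\Sigma$, the area element and the gravity change
according to $(dA)'=(H/w)\,dA$ and $w'=\nabla^2\Phi/w-H$. Differentiating
the definitions of $q$ and $\hat w$, we obtain
\begin{align}
4\pi q'&=\oint\frac{\nabla^2\Phi}w\,dA, \label{qprime}\\
8\pi q\,(\ln\hat r)'&=\oint\left[H+\frac{\nabla^2\Phi}w\ln x\right]dA .
\label{rhat}
\end{align}
The logarithmic average was chosen so that $H$ enters
Eq.~(\ref{rhat}) without a weight, which lets us use
Eq.~(\ref{minkowski}).

To allow for rotation, define the radius $r$ by
\begin{equation}
r=\frac{\hat r}s,\qquad s^3=\frac{M+3q}{4M},\qquad z=\frac Mq .
\end{equation}
A static star has $s=z=1$. In general $s\le1$, and the inequality of
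arithmetic and geometric means gives $zs^4\ge1$, with equality only for
$z=1$. Since $4\pi M'=f\oint dA/w$, Eq.~(\ref{moments}) yields our first
inequality:
\begin{equation}
M'=Y\,\frac{fr^4}M,\qquad Y=zs^4\,\E[x^2]\ge1 . \label{first}
\end{equation}

For the second, consider $X=(\ln r)'-M'/3M$. Equations (\ref{poisson}),
(\ref{qprime}) and (\ref{rhat}) give the identity
\begin{multline}
X=\frac A{4\pi q}\left\langle\frac H2+\frac{|\omega|^2}w
\left[\frac{2q}{M+3q}-\ln x\right]\right\rangle\\
+\frac{f\hat r^4}{3q^2}\,
\E\left[\tfrac32x^2\ln x-\frac{x^2}{zs^3}\right]. \label{identity}
\end{multline}
By Eqs.~(\ref{rot}) and (\ref{minkowski}), the area average on the first
line is at least
\begin{equation}
\chi+\frac{\langle|\omega_\parallel|^2\rangle}{2\chi}
\ge\langle K+w^2+\Pi\rangle^{1/2}.
\end{equation}
The Gauss-Bonnet theorem and Eq.~(\ref{moments}) give
\begin{multline}
\left(\frac A{4\pi}\right)^2\langle K+w^2+\Pi\rangle\\
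=\E[x]\left(\hat r^2+q^2\E[x^{-1}]+\Pi\hat r^4\E[x]\right)
\ge\hat B^2\,\E[x^{1/2}]^2,
\end{multline}
where $\hat B=B(\hat r,q)$. On the second line of Eq.~(\ref{identity}) we
use $\frac32x^2\ln x\ge x^2-x^{1/2}$, which is the elementary inequality
$\ln\xi\ge1-1/\xi$ with $\xi=x^{3/2}$. We also have $zs^3\ge1$ and
$\E[x^2]\ge\E[x^{1/2}]^4\ge\E[x^{1/2}]$. The average on that line is
therefore at least $-\E[x^{1/2}]/zs^3$. Altogether,
\begin{equation}
X\ge\frac{\E[x^{1/2}]}M\left(z\hat B-zs\,\frac{fr^4}{3M}\right).
\label{Xbound}
\end{equation}

It remains to compare $\hat B$ with $B=B(r,M)$. The Cauchy-Schwarz
inequality gives $z\hat BB\ge zsr^2+M^2+zs^2\Pi r^4$. Using
$1/z=(4s^3-1)/3$, we find
\begin{equation}
(zs^2-1)-\tfrac12(zs-1)=\tfrac z6(1-s)(4s^2-2s+1)\ge0 .
\end{equation}
Consequently
\begin{equation}
B\,(z\hat B-B)\ge(zs-1)\left(r^2+\tfrac12\Pi r^4\right).
\end{equation}
Suppose that $r$ and $M$ obey Eq.~(\ref{mean}). Since $zs\ge1$, the
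bracket in Eq.~(\ref{Xbound}) is then at least $B-fr^4/3M$. This quantity
is positive, again by Eq.~(\ref{mean}), so the factor $\E[x^{1/2}]\ge1$
may be dropped. Thus, wherever Eq.~(\ref{mean}) holds,
\begin{equation}
(\ln r)'-\frac{M'}{3M}\ge\frac BM-\frac{fr^4}{3M^2}. \label{second}
\end{equation}
Equations (\ref{first}) and (\ref{second}) reduce to the OV equations
when equality holds in both.

We can now make the comparison. Assume for the moment that there is a
$\lambda_1<\lambda_*$ such that
\begin{equation}
h_c<\lambda_1,\qquad M(\Phi)<M_0(\Phi,\lambda_1)\quad(\Phi_c<\Phi<0).
\label{sub}
\end{equation}
Because $b>0$, each surface $\Sigma$ selects a unique spherical star
$\lambda(\Phi)\in(-\Phi,\lambda_1)$ through
\begin{equation}
M_0(\Phi,\lambda(\Phi))=M(\Phi).
\end{equation}
The function $\lambda(\Phi)$ is smooth, and it tends to $h_c$ at the
center, where $M\to0$. Let $r_0$, $B_0$, $a$ and $b$ refer to the selected
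star. Put $\Psi=\ln(r/r_0)$ and $\kappa=a/b$, so that $\kappa\le1/3$ by
Eq.~(\ref{ab}). The chain rule gives
\begin{align}
b\lambda'&=\frac{M'}M-\frac{fr_0^4}{M^2}, \label{lambda}\\
\Psi'&=X+\left(\tfrac13-\kappa\right)\frac{M'}M-\frac{B_0}M
+\kappa\frac{fr_0^4}{M^2}.
\end{align}

We show that $\Psi\ge0$. Wherever $\Psi<0$, the radius is smaller than
that of a spherical star with the same $\Phi$ and $M$, so Eq.~(\ref{mean})
holds. We may then use Eqs.~(\ref{first}) and (\ref{second}), along with
$B\ge e^{2\Psi}B_0$, to obtain
\begin{align}
\Psi'&\ge\frac{B-B_0}M-\kappa\frac{f(r^4-r_0^4)}{M^2}\nonumber\\
&\ge(1-e^{2\Psi})\frac{B_0}M
\left[\frac{\kappa fr_0^4}{MB_0}(1+e^{2\Psi})-1\right]. \label{barrier}
\end{align}
The center is a nondegenerate minimum of $\Phi$. Near it, $w$, $A^{1/2}$,
$q^{1/3}$ and $M^{1/3}$ are all bounded above and below by positive
multiples of $(\Phi-\Phi_c)^{1/2}$. The same is then true of $r$ and, by
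Eq.~(\ref{center}), of $r_0$. Hence $\Psi$ is bounded near the center.
Equation (\ref{center}) also gives $\kappa fr_0^4/MB_0\to1$. Close to the
center, Eq.~(\ref{barrier}) therefore implies
$\Psi'\ge C|\Psi|/(\Phi-\Phi_c)$ wherever $\Psi<0$, for some $C>0$. A
negative value of $\Psi$ would then grow without bound as
$\Phi\to\Phi_c$, which is impossible. So $\Psi\ge0$ near the center. On
any compact interval farther out, Eq.~(\ref{barrier}) gives
$\Psi'\ge-\tilde C|\Psi|$ wherever $\Psi<0$, for some constant $\tilde C$.
By Gronwall's inequality, $\Psi$ cannot become negative there either.

With $r\ge r_0$, Eqs.~(\ref{first}) and (\ref{lambda}) give
\begin{equation}
\lambda'\ge(Y-1)\frac{fr_0^4}{bM^2}\ge0 . \label{monotone}
\end{equation}
Thus $\lambda$ is nondecreasing, from $h_c$ at the center to some
$\bar\lambda\le\lambda_1$ at the surface. The baryon mass follows from
Eqs.~(\ref{theta}) and (\ref{kernel}):
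\begin{equation}
\frac d{d\Phi}\left[N-N_0(\Phi,\lambda(\Phi))\right]
=\lambda'\,(\theta\,\partial_\lambda M_0-\partial_\lambda N_0)\ge0 .
\end{equation}
The square bracket vanishes at the center, and so
\begin{equation}
M_b\ge N_0(0,\bar\lambda)\ge N_0(0,h_c). \label{baryon}
\end{equation}
{\em An admissible equilibrium that obeys Eq.~(\ref{sub}) holds at least
as many baryons as the spherical star of the same central density.}

Assumption (\ref{sub}) is automatic for a star that starts out stable.
Consider a sequence of admissible equilibria of fixed baryon mass,
beginning with an isolated spherical star of central enthalpy
$h_\infty<\lambda_*$. In a binary, this is the sequence of decreasing
separation. We require only that $h_c$ and $M(\Phi)$ vary continuously
along the sequence, the latter uniformly in $\Phi$; masses are set to zero
for $\Phi$ below its central value. Let ${\cal S}$ be the set of members
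for which
\begin{equation}
h_c\le h_\infty,\qquad M(\Phi)\le M_0(\Phi,h_\infty)\quad
\mbox{for all }\Phi . \label{set}
\end{equation}
This set is closed, and it contains the isolated star. To see that it is
open, choose $h_\infty<h_1<\lambda_1<\lambda_*$. By Eq.~(\ref{ab}), the
difference $M_0(\Phi,\lambda_1)-M_0(\Phi,h_\infty)$ has a positive minimum
on $-h_1\le\Phi\le0$. Every member close enough to one in ${\cal S}$
therefore has $h_c<h_1$ and obeys Eq.~(\ref{sub}). Its baryon mass is
$N_0(0,h_\infty)$, so Eq.~(\ref{baryon}) gives $\bar\lambda\le h_\infty$.
Then $h_c\le\lambda(\Phi)\le h_\infty$, which is Eq.~(\ref{set}). Hence
${\cal S}$ is the whole sequence. Integrating Eq.~(\ref{monotone}), we
find for every member that
\begin{equation}
h_\infty-h_c\ge\int_{\Phi_c}^0(Y-1)\,\frac{fr_0^4}{bM^2}\,d\Phi\ge0 .
\label{result}
\end{equation}

Equality $h_c=h_\infty$ requires $Y=1$ on every $\Sigma$. Then $q=M$, so
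the vorticity vanishes, and $x=1$, so $w$ is a function of $\Phi$ alone.
It follows that $H=f/w-w'$ is constant on each $\Sigma$. By
Eq.~(\ref{codazzi}), $\sigma_{ab}$ is divergence-free, and a symmetric,
trace-free, divergence-free tensor on a topological sphere must vanish.
Equation (\ref{gauss}) then makes $K$ constant. The isobaric surfaces are
round, parallel and shear-free, so the interior is that of the isolated OV
star.

We have proved the following. {\em Along any continuous sequence of
admissible equilibria of fixed baryon mass that begins on the stable
branch, the central density never exceeds its value in isolation. It is
strictly smaller unless the star is static and spherical.} By
Eq.~(\ref{set}), the companion also cannot increase the Tolman mass of the
matter above any given density. These statements are exact in the mass
ratio, the separation and the compactness, and they hold however close
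$h_\infty$ is to $\lambda_*$.

The proof does not cover every binary. We have taken the equilibria as
given, so radiation reaction is neglected, and we have not addressed
their existence or dynamical stability. The equation of state has no phase
transition. Most importantly, the flow is rigid. A nonspinning star in
orbit is covered only in the approximation of a static tide. Some
restriction on the flow is to be expected, since the currents studied by
Favata~\cite{Favata} can compress a star.

Brady and Hughes observed that a spurious compression can arise from
imposing the wrong boundary conditions on a sequence~\cite{BH}. The
present result gives a test for such errors at finite separation.
Conditions (i)--(iii), the baryon mass and the bound (\ref{result}) are
all evaluated inside the star, without reference to the outer boundary.
If a computed static or corotating sequence meets these conditions at
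fixed baryon mass and its central density rises above the isolated value,
the rise must come from an approximation or from numerical error.

\end{document}
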